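\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\title{Quantum homogeneous spaces \\[5pt] and the order one condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\az}{\triangleright}
\newcommand{\za}{\triangleleft}
\newcommand{\inner}[1]{\langle#1\rangle}
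\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\scc}{\mathsf{c}}

\begin{document}

\maketitle

\begin{abstract}\noindent
Let $G_q$ be the $q$-deformation of a compact simple Lie group. We prove that a homogeneous space of $G_q$, that is, an arbitrary nontrivial coideal $*$-subalgebra, can carry a finite equivariant spectral triple satisfying the order one condition only if it is an irreducible quantum flag manifold. The differential calculus of the triple is then that of Heckenberger and Kolb, and the triple is never regular. Thus equivariance and three of Connes' axioms (finiteness, order one and regularity) are incompatible on every such space.
\end{abstract}

\section{Introduction}

A spectral triple $(\B,\HH,D)$ consists of a $*$-algebra $\B$ of bounded operators on a Hilbert space $\HH$, and of a selfadjoint operator $D$ whose resolvent is compact and whose commutators with $\B$ are bounded. For such a triple to describe a manifold, Connes \cite{Con95,Con96} imposes further conditions, three of which concern us here. \emph{Finiteness} says that spinors are sections of a vector bundle. The \emph{order one condition} says that $D$ is a differential operator of first order: spinors form a bimodule, usually by means of a real structure $J$, and the operators $[D,a]$ commute with the right action. \emph{Regularity} says that $a$ and $[D,a]$ have bounded iterated commutators with $|D|$. All three hold for the Hodge--de Rham operator of a compact homogeneous space, and they survive deformation along a torus action \cite{CL01,Var01}.

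For the Drinfeld--Jimbo deformations $G_q$ the examples fall into two families. In the first, $D$ has polynomially growing spectrum. It includes $SU_q(2)$ \cite{CP03,DLS05}, all Podle\'s spheres \cite{DLPS05,DDLW07}, the orthogonal $4$-sphere \cite{DDL08a} and the groups $G_q$ themselves \cite{NT10}. The real structures found in \cite{DLS05,DLPS05,DDLW07,DDL08a} satisfy the bimodule and order one conditions only up to infinitesimals. Another sign of trouble is Schm\"udgen's theorem \cite{Sch99} that the usual covariant calculi on $SU_q(2)$ cannot be realized by bounded commutators.

In the second family the order one condition holds exactly. Its first member was the standard Podle\'s sphere \cite{DS03}. D'Andrea, D\c{a}browski and Landi \cite{DDL08} added the quantum projective plane, as the beginning of a general programme; the other projective spaces \cite{DD10} and the three-dimensional quadric \cite{Mat19,DOW22} followed. All these spaces are irreducible flag manifolds, that is, deformations of Hermitian symmetric spaces, and all the operators are of the kind introduced by Kr\"ahmer \cite{Kra04}. Here it is regularity that fails, at least on projective spaces, where a twisted version takes its place \cite{NT05,MY19,Yun18}. These observations concern particular spaces and particular spinor modules. They leave open whether a better choice would satisfy the axioms as they stand, and why only Hermitian symmetric spaces appear in the second family.

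In this paper we show that both features are forced. Let $G$ be compact, simple and simply connected, let $0<q<1$, and let $\B\neq\C$ be any coideal $*$-subalgebra of the coordinate algebra of $G_q$. We first leave the resolvent aside, and prove that $\B$ has a finite equivariant operator of order one commuting only with the constants if and only if $\B$ is a quantum flag manifold (Theorem~\ref{thm:flag}). We then prove that, if the resolvent is compact, the flag manifold is irreducible, the commutators $[D,a]$ generate the calculus of Heckenberger and Kolb \cite{HK04}, the rank of the spinor bundle is a multiple of the classical one, and the triple is not regular (Theorem~\ref{thm:main}). Nothing is assumed on the spectrum of $D$, on a classical limit, or on the shape of the spinor bimodule. So the exact order one condition is out of reach on $G_q$ itself, on the non-standard Podle\'s spheres, on the higher quantum spheres and on full flag manifolds of rank at least two. For $SU_q(3)$ the projective plane and its dual are the only spaces on which it can hold, and for $G_2$, $F_4$ and $E_8$ there is none.

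We do not use a list of coideals. Instead, the operator $D$ is used to embed sufficiently many equivariant vector bundles into bimodules, and a trace inequality then shows that the stabilizer is a quantum subgroup. The idea that bimodule structures detect quantum subgroups is present in Tomatsu's characterization of coideals of quotient type \cite{Tom07}, and our language for bundles is that of De Commer and Yamashita \cite{DY13}. Reducible flag manifolds are excluded by an index argument in the manner of Bott \cite{Bot65}; a classical relative is the failure of compact resolvent for horizontal Dirac operators on Carnot manifolds \cite{Has14}. We do not address the converse of Theorem~\ref{thm:main}, namely the construction of a triple on each irreducible flag manifold. Nor do we consider twisted commutators, or ergodic actions that do not embed in $G_q$.

The paper is arranged as follows. Sect.~\ref{sec:2} collects what we need about $G_q$. In Sect.~\ref{sec:3} we prove two general facts on its homogeneous spaces. Sect.~\ref{sec:4} introduces equivariant bimodules and the order one condition. The stabilizer is determined in Sect.~\ref{sec:5}, and spectral triples are treated in Sect.~\ref{sec:6}. Two lemmas on the classical flag manifolds are proved in the appendix.

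\section{The quantum group $G_q$}\label{sec:2}

General references for this section are \cite{KS97,Jos95,NT12}. Let $T\subset G$ be a maximal torus, $\alpha_i$ ($i\in\Pi$) the simple roots, $\omega_i$ the fundamental weights, and $q_i:=q^{(\alpha_i,\alpha_i)/2}$. The Hopf $*$-algebra $\U=U_q(\mathfrak{g})$ is generated by $K_i=K_i^*$, $K_i^{-1}$, $E_i$ and $F_i=E_i^*$, with the conventions of \cite{DDL08}:
$$
\Delta(K_i)=K_i\otimes K_i\;,\qquad \Delta(E_i)=E_i\otimes K_i+K_i^{-1}\otimes E_i\;,\qquad S(E_i)=-q_iE_i\;.
$$
The letters $V,V'$ denote finite dimensional unitary $\U$-modules with integral weights, and $V_\lambda$ is the irreducible one of highest weight $\lambda$. On a vector of weight $\mu$, the element $K_i$ acts as $q^{(\alpha_i,\mu)/2}$ and $t\in T$ acts as $t^\mu$. We let $\rho\in\U$ be the element acting as $\prod_{\alpha>0}q^{(\alpha,\mu)}$, so that $S^2(h)=\rho h\rho^{-1}$. Inner products are linear in the second entry.

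The conjugate Hilbert space $\bar V$ is a unitary module for $K_i\bar v=\overline{K_i^{-1}v}$ and $E_i\bar v=-\overline{F_iv}$, and then $t\bar v=\overline{tv}$. There are invariant vectors $R\in V\otimes\bar V$ and $\bar R\in\bar V\otimes V$, given by
\begin{equation}\label{eq:R}
\inner{R,v\otimes\bar w}=\inner{w,\rho^{1/2}v}\;,\qquad
\inner{\bar R,\bar w\otimes v}=\inner{w,\rho^{-1/2}v}\;.
\end{equation}

The Hopf $*$-algebra $\A=\A(G_q)$ is spanned by the matrix coefficients $u_{v,w}:h\mapsto\inner{v,hw}$. These are the entries of a unitary $u=u_V\in\End(V)\otimes\A$, and $u_{V\otimes V'}=(u_V)_{13}(u_{V'})_{23}$. We view elements of $\U$ and of $T$ as functionals on $\A$. They act by $h\az a=a_{(1)}h(a_{(2)})$ and $a\za h=h(a_{(1)})a_{(2)}$, so that
$$
h\az u=uh\;,\qquad u\za h=hu\;,\qquad u^*\za h=u^*S(h)\;.
$$
The algebra $\A$ has no zero divisors. The Haar state $\varphi$ is faithful on the enveloping $C^*$-algebra $C(G_q)$, and its modular automorphisms are the maps $a\mapsto\rho^{\mathrm{i}s}\az a\za\rho^{\mathrm{i}s}$, $s$ real. The action $\az$ is unitary for $\inner{a,b}=\varphi(a^*b)$.

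Let $\U_i$ be generated by $K_i^{\pm1},E_i,F_i$, and let $r_i:\A\to\A(SU_{q_i}(2))$ be the restriction map. With the lower weight listed first, the fundamental matrix of $SU_q(2)$ and its standard representation on $\ell^2(\N)$ are
$$
\begin{pmatrix}\sa&-q\scc^*\\ \scc&\sa^*\end{pmatrix}\;,\qquad
\pi(\sa)e_n=\sqrt{1-q^{2n}}\,e_{n-1}\;,\qquad \pi(\scc)e_n=q^ne_n\;.
$$
We write $u^l_{mk}$ for the matrix coefficients of spin $l$ in the weight basis. The operator $\pi(u^l_{k0})$ is a weighted shift by $k$ steps, and
\begin{equation}\label{eq:RL}
\lim_{l\to\infty}\pi(u^l_{k0})e_n=0\qquad\text{for fixed }k,n\;.
\end{equation}
Indeed $(1-q^2)\sum_nq^{2n}\|\pi(u^l_{k0})e_n\|^2=\varphi\bigl((u^l_{k0})^*u^l_{k0}\bigr)$, which tends to zero by the orthogonality relations.

Put $\pi_i:=\pi\circ r_i$ (with $q_i$ in place of $q$), and $\theta*\theta':=(\theta\otimes\theta')\Delta$. We call $t*\pi_{i_1}*\dots*\pi_{i_l}$, with $t\in T$, a \emph{word of length $l$}. Characters can be moved through a word, since $\pi_i*t\simeq s_i(t)*\pi_i$ with $s_i$ the simple reflection. By Soibelman's theorem \cite{Soi91}, every irreducible representation of $C(G_q)$ is equivalent to a word.

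The action of $E_i$ is implemented in $\pi_i$ by an unbounded shift.

\begin{lemma}\label{lem:Z}
Let $Ze_n:=q_i^{-n-1}\sqrt{1-q_i^{2n+2}}\,e_{n+1}$ and $\tilde E_i:=q_i^{-1/2}(q_i^{-1}-q_i)E_iK_i^{-1}$. Then, on finitely supported vectors,
\begin{equation}\label{eq:Z}
Z\pi_i(a)-\pi_i(K_i^{-2}\az a)Z=\pi_i(\tilde E_i\az a)\;,\qquad a\in\A\;.
\end{equation}
\end{lemma}

\begin{proof}
We may take $G=SU(2)$. Since $\Delta(\tilde E)=\tilde E\otimes1+K^{-2}\otimes\tilde E$, the two sides obey the same twisted Leibniz rule, and it is enough to test the generators. Omitting $\pi$, we have $\scc=\scc^*$ and $Z=\scc^{-1}\sa^*$, so that
\begin{align*}
Z\sa-q\sa Z&=(q^{-1}-q)(-q\scc^*)\;,& Z\scc^*-q^{-1}\scc^*Z&=0\;,\\
Z\scc-q\scc Z&=(q^{-1}-q)\sa^*\;,& Z\sa^*-q^{-1}\sa^*Z&=0\;.\qedhere
\end{align*}
\end{proof}

Two more facts are needed only for the question of regularity. Let $w,w'$ be highest weight vectors of weights $\lambda,\lambda'$, let $v,v'$ have weights $\mu,\mu'$, and put $a=u_{v,w}$, $a'=u_{v',w'}$. The triangular form of the $R$-matrix gives the standard relations
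\begin{equation}\label{eq:qcomm}
aa'=q^{\pm\{(\mu,\mu')-(\lambda,\lambda')\}}\,a'a\;,
\end{equation}
with the sign $+$ if $v$ is a highest weight vector and $-$ if it is a lowest weight vector. In the latter case $a$ is normal.

\begin{lemma}\label{lem:below}
If $v$ is a unit highest weight vector of $V_{\omega_i}$ and $f:=u_{v,v}$, then $f^*f$ is invertible in $C(G_q)$.
\end{lemma}

\begin{proof}
Otherwise some pure state would vanish on $f^*f$. So it suffices to show, by induction on the length, that $\theta(f)$ is bounded below for every word $\theta$. The character $t$ only contributes a phase. Let $\theta=\pi_j*\theta'$. If $j\neq i$, then $\theta(f)=1\otimes\theta'(f)$. If $j=i$, then $\theta(f)=\pi(\sa^*)\otimes\theta'(f)+\pi(\scc)\otimes\theta'(f')$ for some $f'\in\A$. For $\zeta=\sum e_n\otimes\zeta_n$ the inductive hypothesis gives
$$
\|\zeta_n\|\leq C\|(\theta(f)\zeta)_{n+1}\|+Cq_i^n\|\zeta_{n+1}\|\;.
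$$
The operator $(x_n)\mapsto(Cq_i^nx_{n+1})$ on $\ell^2(\N)$ preserves positivity and has spectral radius zero. Iterating the inequality we get $\|\zeta\|\leq C'\|\theta(f)\zeta\|$.
\end{proof}

\section{The quantum homogeneous spaces}\label{sec:3}

A \emph{homogeneous space} of $G_q$ is a unital $*$-subalgebra $\B\subset\A$ which is stable under the action $\az$, or equivalently such that $\Delta(\B)\subset\B\otimes\A$. All the $q$-deformed spaces mentioned in the introduction are of this kind. The product $\theta*\theta'$ makes sense when $\theta$ is a representation of $\B$ and $\theta'$ is one of $\A$. Likewise, $b\za X:=X(b_{(1)})b_{(2)}\in\A$ makes sense for $b\in\B$ and any functional $X$ on $\B$.

For $\Sigma\subset\Pi$, let $\U'_\Sigma$ be generated by the $\U_j$ with $j\in\Sigma$, and let $\U_\Sigma$ be generated by $\U'_\Sigma$ and all the $K_i^{\pm1}$. The latter deforms a Levi subgroup $L\subset G$, and its modules have the classical characters. The algebra
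$$
\B_\Sigma:=\big\{a\in\A\,\big|\,a\za h=\epsilon(h)a\;\;\forall\,h\in\U_\Sigma\big\}
$$
is a \emph{quantum flag manifold}. It is called \emph{irreducible} if $\Pi\smallsetminus\Sigma=\{i\}$ and $\alpha_i$ has coefficient $1$ in the highest root; this is the case in which $G/L$ is Hermitian symmetric. To any homogeneous space we attach the set
$$
\Sigma(\B):=\{i\in\Pi\,|\,r_i(\B)=\C\}\;.
$$
Elements of $\B$ are invariant under the right action of $\U'_{\Sigma(\B)}$.

The two propositions of this section are proved by removing letters from a word, with the help of the following remark.

\begin{lemma}\label{lem:peel}
Let $\I\subset\B$ be an ideal stable under $\U_i$, and $\nu$ a bounded $*$-representation of $\B$. If $(\nu*\pi_i)(\I)$ annihilates $\sum v_n\otimes e_n$, then $\nu(\I)$ annihilates every $v_n$.
\end{lemma}

\begin{proof}
For $b\in\I$, write $b\otimes1=\bigl(1\otimes S^{-1}r_i(b_{(3)})\bigr)\bigl(b_{(1)}\otimes r_i(b_{(2)})\bigr)$. By the stability of $\I$, the right hand side belongs to $(1\otimes r_i(\A))\cdot(\id\otimes r_i)\Delta(\I)$. Now apply $\nu\otimes\pi$.
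\end{proof}

\begin{prop}\label{prop:points}
Every finite dimensional irreducible $*$-representation $\tau$ of a homogeneous space $\B$ is the restriction of a character $t\in T$.
\end{prop}

\begin{proof}
The faithful state $(\dim\tau)^{-1}\tr\otimes\varphi$ pulls back to $\varphi$ under $(\tau\otimes\id)\Delta$. Hence this homomorphism is isometric for the norm of $C(G_q)$. Composing with $\epsilon$, we see that $\tau$ extends to the closure $\bar\B$. By extension of pure states, $\tau$ is contained in the restriction of some word $\theta$. We choose one of minimal length $l$, and suppose that $l>0$. Write $\theta=\nu*\pi_i$, and let $v=\sum v_n\otimes e_n$ be an isometry with $\theta(b)v=v\tau(b)$.

\medskip
\textit{Step 1: $v_n$ decays faster than any exponential.}
Let $\mathcal{T}$ be the Toeplitz algebra, and consider the homomorphism $\bar\B\to\mathcal{T}^{\otimes(l-1)}\otimes C(T)$ given by the family $(\nu*t)_{t\in T}$. An irreducible representation of the target is a tensor product of identity representations and characters, so it restricts to a word of length less than $l$. By minimality, $\tau$ does not vanish on the kernel. The kernel therefore contains a positive element which $\tau$ maps to $1$. Its average over the action $T\az$ is still in the kernel, and is still invertible in $\tau$. Rescaling and approximating, we find a selfadjoint $b\in\B$ of weight zero with
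$$
\tau(b)\geq2\;,\qquad\|\nu(b)\|\leq1\;.
$$
As $b$ has weight zero, the second leg of $(\id\otimes r_i)\Delta(b)-b\otimes1$ lies in the ideal generated by $\scc$ and $\scc^*$. So $\theta(b)-\nu(b)\otimes1$ is a band matrix, of some width $m$, with entries $O(q_i^n)$ in the $n$-th row. Thus
$$
\|v_n\|\leq\|v_n\tau(b)-\nu(b)v_n\|\leq Cq_i^n\max_{|k|\leq m}\|v_{n+k}\|\;,
$$
and by iteration $\|v_n\|=O(q_i^{pn})$ for every $p$.

\medskip
\textit{Step 2: $\ker\tau$ is stable under $\U_i$.}
By Step 1 we may apply \eqref{eq:Z} to the range of $v$. Writing $Z$ for $1\otimes Z$, we get
\begin{equation}\label{eq:Zv}
Zv\,\tau(b)-\theta(K_i^{-2}\az b)\,Zv=v\,\tau(\tilde E_i\az b)\;,\qquad b\in\B\;.
\end{equation}
The forward shift $Z$ has no eigenvector, so $v':=(1-vv^*)Zv$ is not zero. By \eqref{eq:Zv} it intertwines $b\mapsto\tau(K_i^2\az b)$ with $\theta$. The former representation is irreducible, hence similar to a $*$-representation, and its trace is a hermitian functional. If $K_i^2\az b=xb$, then $K_i^2\az b^*=x^{-1}b^*$, and so $(x-x^{-1})\tr\,\tau(b)=0$. Therefore $\tr\,\tau$ is $K_i$-invariant, and $\ker\tau=\{b\,|\,\tr\,\tau(b\B)=0\}$ is stable under $K_i^{\pm1}$. Multiplying \eqref{eq:Zv} on the left by $v^*$ shows that it is stable under $E_i$. Being a $*$-ideal, it is also stable under $F_i$.

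\medskip
By Lemma~\ref{lem:peel}, $\nu(\ker\tau)$ annihilates a nonzero vector. Hence $\tau$ is contained in $\nu$, against the minimality of $l$.
\end{proof}

The next result says that a coideal with a conditional expectation comes from a quantum subgroup. For $SU_q(2)$ this is a theorem of Franz, Skalski and Tomatsu \cite{FST13}.

\begin{prop}\label{prop:exp}
If a homogeneous space $\B$ is stable under $\za\,\rho$, then it contains $\B_{\Sigma(\B)}$.
\end{prop}

\begin{proof}
Put $\Sigma=\Sigma(\B)$. We claim that if $\nu$ is a bounded $*$-representation of $\B$ and $\nu*\pi_i$ contains the character $\epsilon$, then $i\in\Sigma$ and $\nu$ contains $\epsilon$.

Let $v=\sum v_n\otimes e_n\neq0$ span a copy of $\epsilon$. By Lemma~\ref{lem:peel}, the $v_n$ are annihilated by $\B\cap\ker r_i$. Passing to a subrepresentation, we may regard $\nu$ as a representation of $r_i(\B)$. If $r_i(\B)=\C$ the claim follows, so suppose not. The algebra $r_i(\B)$ is stable under $\U_i\az$ and under $S^2$, hence under $\za\,K_i$. It is therefore spanned by full rows $\{u^l_{mk}\}_k$. For such a row with $l>0$, and for $k\neq m$, the element $(u^l_{mk})^*u^l_{mk}$ is a nonconstant polynomial in $\scc^*\scc$. Its powers are linearly independent combinations of the elements $u^{l'}_{00}$. So $r_i(\B)$ contains the row $\{u^l_{0k}\}_k$ for infinitely many $l$. For these $l$ the contractions
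$$
(\nu*\pi)(u^l_{00})=\sum\nolimits_k\nu(u^l_{0k})\otimes\pi(u^l_{k0})
$$
fix $v$. But each matrix entry with respect to the basis $(e_n)$ involves a single $k$, and $\|\nu(u^l_{0k})\|\leq1$. By \eqref{eq:RL} these operators tend weakly to zero. This contradiction proves the claim.

The modular group of $\varphi$ preserves $\B$. By Takesaki's theorem, the orthogonal projection $\A\to\B$ is a conditional expectation. It commutes with $\az$, so it has the form $a\mapsto a\za\phi$, where $\phi$ is a state of $C(G_q)$ which agrees with $\epsilon$ on $\B$. The states with this last property form a closed face. An extreme point of it is a vector state of a word containing $\epsilon|_\B$. By the claim all letters of this word belong to $\Sigma$, so its restriction to $\B_\Sigma$ is a multiple of $\epsilon$. By Krein--Milman, $\phi=\epsilon$ on $\B_\Sigma$. Hence $a=a\za\phi\in\B$ for all $a\in\B_\Sigma$.
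\end{proof}

\section{The order one condition}\label{sec:4}

Fix a homogeneous space $\B$. Its isotypic components are finite dimensional and orthogonal, so there is a unique linear map $\sigma:\B\to\B$ with $\varphi(ab)=\varphi(b\,\sigma(a))$ for $a,b\in\B$ (cf.~\cite{BDV06}). By uniqueness, $\sigma$ is an automorphism and $\sigma(a)^*=\sigma^{-1}(a^*)$. It is a positive operator, since $\inner{a,\sigma(a)}=\varphi(aa^*)$. From $\varphi((h\az a)b)=\varphi(a(S(h)\az b))$ we get $\sigma(h\az a)=S^2(h)\az\sigma(a)$. Hence
$$
\kappa(a):=\rho^{-1}\az\sigma(a)
$$
is a positive automorphism commuting with $\U$. Its real powers are automorphisms too, and $\kappa^s(a)^*=\kappa^{-s}(a^*)$.

By a \emph{bundle} we mean a finitely generated right $\B$-module which is also a direct sum of modules $V_\lambda$, with $h(\xi b)=(h_{(1)}\xi)(h_{(2)}\az b)$. An inner product on it is \emph{compatible} if the action of $\U$ is unitary and
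\begin{equation}\label{eq:comp}
\inner{\xi b,\xi'}=\inner{\xi,\xi'\sigma(b^*)}\;.
\end{equation}
Condition \eqref{eq:comp} holds whenever the inner product is obtained by applying $\varphi$ to a $\B$-valued Hermitian structure. The basic example is $V\otimes\B$.

Bundle maps $V\otimes\B\to V'\otimes\B$ are matrices over $\B$. Applying the counit to the equivariance condition, one sees that they are the matrices $u_{V'}^*xu_V$ with $x$ in
$$
\Mor(V,V'):=\big\{x\in\Hom(V,V')\,\big|\,u_{V'}^*xu_V\in\Hom(V,V')\otimes\B\big\}\;.
$$
These spaces contain the $\U$-linear maps, and are closed under composition, adjoints and $x\mapsto1\otimes x$. The algebra $\B$ is spanned by the elements $u_{\xi,v}$ with $V$ irreducible and $\xi\in\Mor(\C,V)\subset V$.

\begin{lemma}\label{lem:bundles}
Every bundle $\M$ is isomorphic to $e(V\otimes\B)$ for some orthogonal projection $e$ which is a bundle map. The isomorphism can be chosen unitary if $\M$ has a compatible inner product. The category of bundles is semisimple, and twisting the right action by $\kappa^s$ does not change the isomorphism class of a bundle.
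\end{lemma}

\begin{proof}
Choose a surjective bundle map $m:V\otimes\B\to\M$. Since isotypic components are finite dimensional, \eqref{eq:comp} shows that every $\U$-stable submodule of $V\otimes\B$ is complemented by its orthogonal. This gives the first assertion and semisimplicity. If $\M$ has a compatible inner product, the adjoint of $m$ is a bundle map, and we take the polar decomposition. The twisted bundle is isomorphic to the range of $(\id\otimes\kappa^{-s})(e)$. These idempotents form a continuous path in a finite dimensional algebra of bundle maps, so they are conjugate.
\end{proof}

A \emph{correspondence} is a bundle with a compatible inner product and a unital $*$-representation of $\B$ by right module maps, such that $h(a\xi)=(h_{(1)}\az a)(h_{(2)}\xi)$. Direct sums of correspondences are correspondences. So are tensor products over $\B$, since $e(V\otimes\B)\otimes_\B\F=e(V\otimes\F)$.

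An \emph{operator of order one} is a symmetric operator $D$ on a nonzero correspondence $\E$ such that
\begin{itemize}
\item[(a)] $\E$ is finitely generated also as a left $\B$-module;
\item[(b)] $D$ commutes with $\U$;
\item[(c)] $\delta(a):=[D,a]$ commutes with the right action of $\B$, for all $a\in\B$.
\end{itemize}
Such an operator is essentially selfadjoint on the completion $\HH$ of $\E$. The operators $a$ and $\delta(a)$ are matrices over $\B$, hence bounded. If $D$ has compact resolvent, we call $(\B,\HH,D)$ a \emph{finite equivariant spectral triple of order one}. The Dolbeault--Dirac operators of \cite{DS03,DDL08,DD10,DOW22} are examples. The definition is meant for spin$^c$ geometries, and so does not mention a real structure. Real spectral triples are a special case.

\begin{lemma}\label{lem:real}
Let $(\B,\HH,D)$ be a $G_q$-equivariant spectral triple, and suppose that the sum $\E$ of the isotypic components of $\HH$ is a finitely generated $\B$-module. Let $J$ be an antiunitary operator preserving $\E$ such that, for all $a,b\in\B$,
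$$
JK_iJ^{-1}=K_i^{-1}\;,\qquad JE_iJ^{-1}=-F_i\;,\qquad [a,JbJ^{-1}]=0=[[D,a],JbJ^{-1}]\;.
$$
Then $(\B,\HH,D)$ is a finite equivariant spectral triple of order one.
\end{lemma}

\noindent
The first two relations say that $J_0:=J\rho^{1/2}$ satisfies $J_0h=S(h)^*J_0$. This is the usual equivariance of a real structure \cite{DS03,DLS05}.

\begin{proof}
Isotypic components are finite dimensional, so $D$ preserves $\E$. Put
$$
\xi b:=J\sigma^{1/2}(b^*)J^{-1}\xi=J_0\,\kappa^{1/2}(b^*)J_0^{-1}\xi\;.
$$
The first expression gives \eqref{eq:comp}, and the second gives $h(\xi b)=(h_{(1)}\xi)(h_{(2)}\az b)$. Finally, $J$ maps generators of the left module to generators of the right module.
\end{proof}

Let $e(V\otimes\B)$ be a correspondence, with $e=u^*e_0u$. We call $W:=e_0V$ its \emph{fibre} and $\dim W$ its \emph{rank}. The left action is a $*$-homomorphism $\ell:\B\to\End(V)\otimes\B$. Equivariance means that $\ell(b)=u^*\bigl(\ell_0(b_{(1)})\otimes b_{(2)}\bigr)u$, where $\ell_0:=(\id\otimes\epsilon)\ell$ is a $*$-representation of $\B$ on $W$. By Prop.~\ref{prop:points} there are finitely many orthogonal projections $p_t$, $t\in T$, with sum $e_0$, such that
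\begin{equation}\label{eq:left}
\ell_0(b)=\sum\nolimits_tt(b)\,p_t\;,\qquad \ell(b)=u^*\Big(\sum\nolimits_tp_t\otimes(b\za t)\Big)u\;.
\end{equation}
In the same way, an operator of order one has a \emph{symbol} $\eta:=(\id\otimes\epsilon)\delta:\B\to\End(W)$, and
\begin{equation}\label{eq:symbol}
\delta(b)=u^*\bigl(\eta(b_{(1)})\otimes b_{(2)}\bigr)u\;,\qquad
\eta(ab)=\eta(a)\ell_0(b)+\ell_0(a)\eta(b)\;.
\end{equation}
We say that $D$ is \emph{connected} if $\ker\delta=\C$.

\begin{lemma}\label{lem:conn}
An operator of order one with compact resolvent is connected.
\end{lemma}

\begin{proof}
The kernel of $\delta$ is a $\U$-stable $*$-subalgebra. It acts on any eigenspace of $D$, which is finite dimensional and $\U$-stable. The annihilator of the eigenspace is a proper $\U$-stable ideal. If it contained some $b\neq0$, it would contain $b^*b$, and hence its invariant component $\varphi(b^*b)1\neq0$. So $\ker\delta$ is finite dimensional. Having no zero divisors, it equals $\C$.
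\end{proof}

For $\B=\B_\Sigma$ all this takes a familiar form. Here $\Mor(V,V')=\Hom_{\U_\Sigma}(V,V')$, so fibres are unitary $\U_\Sigma$-modules, and every finite dimensional one with integral weights occurs. Multiplication by $u$ identifies $e(V\otimes\B)$ with
\begin{equation}\label{eq:Gamma}
\Gamma(W):=\big\{s\in W\otimes\A\,\big|\,s\za h=(h\otimes1)s\;\;\forall\,h\in\U_\Sigma\big\}\;,
\end{equation}
on which $\U$ acts by $\az$. The multiplicity of $V_\lambda$ in $\Gamma(W)$ is $\dim\Hom_{\U_\Sigma}(V_\lambda,W)$. Multiplication on the second leg makes $\Gamma(W)$ a correspondence. It satisfies (a), because the involution of $\A$ exchanges the left module $\Gamma(W)$ with the right module $\Gamma(W^*)$. By \eqref{eq:left}, there are no other correspondences over $\B_\Sigma$.

\section{The stabilizer}\label{sec:5}

\begin{thm}\label{thm:flag}
A homogeneous space $\B$ has a connected operator of order one if and only if it is a quantum flag manifold $\B_\Sigma$.
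\end{thm}

The proof occupies this section. In the next three lemmas, $D$ is a connected operator of order one on a correspondence $\E$ over $\B$. We call a bundle \emph{good} if it is isomorphic to a direct summand, as a bundle, of some correspondence. A bundle is good if and only if its simple summands are.

\begin{lemma}\label{lem:good}
If the irreducible module $V$ occurs in $\B$, then $V\otimes\B$ is good.
\end{lemma}

\begin{proof}
Consider the bimodule $\Omega:=\End_\B(\E)=\E\otimes_\B\E^\vee$, where $\E^\vee$ is the dual of the right module $\E$. We first show that $\M\otimes_\B\Omega$ is good whenever $\M$ is. The Hermitian structure identifies $\E^\vee$ with the conjugate vector space of $\E$, with
$$
a\,\bar\xi\,b=\overline{b^*\xi a^*}\;,\qquad h\bar\xi=\overline{S(h)^*\xi}\;.
$$
It is a bundle by (a). For the inner product $\inner{\bar\xi,\bar\xi'}:=\inner{\xi',\rho\,\xi}$ the action of $\U$ is unitary. The adjoint of left multiplication by $a$ is left multiplication by $\kappa^{-1}(a^*)$, and that of right multiplication by $b$ is right multiplication by $\rho\az b^*$. So twisting both actions by $\kappa^{-1/2}$ turns $\E^\vee$ into a correspondence $\bar\E$. By the last part of Lemma~\ref{lem:bundles}, $\M\otimes_\B\Omega\simeq\M\otimes_\B\E\otimes_\B\bar\E$, which is good.

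Now let $e$ be the orthogonal projection of $V\otimes\B$ onto the sum of its simple subbundles that are not good. By the Leibniz rule,
$$
e(V\otimes\B)\to(1-e)(V\otimes\Omega)\;,\qquad \xi\mapsto(1-e)(\id\otimes\delta)(\xi)
$$
is a bundle map. Its target is good, so it vanishes, and $(1-e)\delta(e)=0$. Taking adjoints, $\delta(e)(1-e)=0$. Since $e\delta(e)e=0$ for any idempotent, $\delta(e)=0$. By connectedness $e$ is a $\U$-linear map of $V$, so it is $0$ or $1$. As $\Mor(\C,V)\neq0$, the good bundle $\B$ is a summand of $V\otimes\B$. Hence $e=0$.
\end{proof}

The following lemma is the central step.

\begin{lemma}\label{lem:Y}
There is a closed subgroup $Y\subset T$ such that the averaging map $b\mapsto\int_Yb\za t\,\mathrm{d}t$ sends $\B$ into itself, and its image $\B^Y$ is stable under $\za\,\rho$.
\end{lemma}

\begin{proof}
\textit{Step 1: admissible families.}
Let $(m_t)_{t\in T}$ be a finitely supported family of positive operators on a module $V$, with sum $1$. We call it \emph{admissible} if
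$$
\beta(b):=u_V^*\Big(\sum\nolimits_tm_t\otimes(b\za t)\Big)u_V\;\in\;\End(V)\otimes\B\qquad\text{for all }b\in\B\;.
$$
If $V\otimes\B$ is good, it embeds isometrically in a correspondence, and compressing \eqref{eq:left} gives an admissible family on $V$. If $(m_t)$ and $(m'_t)$ are admissible on $V$ and $V'$, then computing $(\id\otimes\beta')\beta$ by means of $u\za t=tu$ shows that
\begin{equation}\label{eq:prod}
m''_s:=\sum\nolimits_{tt'=s}t'^{-1}m_t\,t'\otimes m'_{t'}
\end{equation}
is admissible on $V\otimes V'$.

Admissible families on $\C$ are the finitely supported probability measures on $T$ whose right action preserves $\B$. Let $Y$ be the closure of the union of their supports. It is a closed subsemigroup of $T$ containing $1$, hence a subgroup. On each isotypic component of $\A$ these measures act by simultaneously diagonal operators, whose joint fixed vectors are the $Y$-invariant ones. There the average over $Y$ is a polynomial in these operators, so it preserves $\B$.

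\medskip
\textit{Step 2: two orthogonal decompositions.}
Let $V$ be irreducible and occur in $\B$. Since $\B=\B^*$, also $\bar V$ occurs, and by Lemma~\ref{lem:good} both carry admissible families. For $c\in T/Y$, let $V_c$ be the span of the ranges of the $m_t$ with $t\in c$, over all admissible families on $V$. Let $V'_c\subset V$ be the conjugate of the span of the ranges of the $m'_t$ with $t\in c^{-1}$, over all admissible families on $\bar V$. Taking the second factor in \eqref{eq:prod} to be $\C$, we see that these subspaces are stable under $Y$. We fix a representative of each coset and denote it by the same letter.

The compression of an admissible family to an invariant unit vector is admissible on $\C$, so it is supported in $Y$. Hence $R$ is orthogonal to the range of $t'^{-1}m_tt'\otimes m'_{t'}$ whenever $tt'\notin Y$, and similarly for $\bar R$. By \eqref{eq:R} this reads
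$$
\rho^{1/2}d^{-1}V'_d\perp V_c\;,\qquad \rho^{-1/2}c\,V_c\perp V'_d\;,\qquad\text{for }c\neq d\;.
$$
A vector orthogonal to all $V_c$ with $c\neq d$ belongs to $V_d$, because $\sum m_t=1$; the same holds for the $V'_c$. Thus $\rho^{1/2}c^{-1}V'_c\subset V_c$ and $\rho^{-1/2}c\,V_c\subset V'_c$. Both inclusions are then equalities, and we have two orthogonal decompositions
$$
V=\bigoplus\nolimits_cV_c=\bigoplus\nolimits_cV'_c\;,\qquad V'_c=\rho^{-1/2}c\,V_c\;.
$$

\medskip
\textit{Step 3: $\rho$ preserves them.}
Let $P_c$ and $P'_c$ be the orthogonal projections onto $V_c$ and $V'_c$, and let $A_c$ be the compression of $\rho^{-1}$ to $V_c$. Then $P'_c=c\rho^{-1/2}A_c^{-1}P_c\,\rho^{-1/2}c^{-1}$, and so $\tr(\rho P'_c)=\tr(A_c^{-1})$. Choose an orthonormal basis $(v_k)$ of $V$ made of eigenvectors of the $A_c$. Summing over $c$,
$$
\sum\nolimits_k\inner{v_k,\rho\,v_k}=\tr(\rho)=\sum\nolimits_k\inner{v_k,\rho^{-1}v_k}^{-1}\;.
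$$
By Cauchy--Schwarz each term on the right is at most the corresponding one on the left, with equality only if $v_k$ is an eigenvector of $\rho$. Hence $\rho V_c=V_c$ and $V'_c=c\,V_c$. It follows that
$$
\Theta:=\sum\nolimits_cc\,P_c=\sum\nolimits_cP'_c\,c
$$
is a unitary commuting with $\rho$ and with $Y$. Moreover, for any admissible family on $\bar V$, the sum of the $m'_t$ over $t\in c^{-1}$ is the conjugate $\bar P'_c$ of $P'_c$.

\medskip
\textit{Step 4: conclusion.}
Let $N$ be the space of $Y$-invariant vectors in $\Mor(\C,V)$, and let $\xi\in N$. Take an admissible family on $\bar V$, and apply its map $\beta'$ to the second leg of $u_V^*\xi\in V\otimes\B$. We find
$$
x:=\sum\nolimits_tt^{-1}\xi\otimes m'_t=\sum\nolimits_cc\,\xi\otimes\bar P'_c\;\in\;\Mor(\bar V,V\otimes\bar V)\;.
$$
By \eqref{eq:R}, $R^*x\in\Mor(\bar V,\C)$ is the functional $\bar w\mapsto\inner{w,\rho^{1/2}\Theta\xi}$, and
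$$
(1\otimes R^*x)R=\rho\,\Theta\,\xi\;\in\;\Mor(\C,V)\;.
$$
So $N$ is stable under the normal operator $\rho\Theta$, and hence under its modulus $\rho$. The elements $u_{\xi,v}$ with $\xi\in N$ span $\B^Y$ as $V$ varies, and $u_{\xi,v}\za\rho=u_{\rho\xi,v}$.
\end{proof}

\begin{lemma}\label{lem:sandwich}
The algebra $\B$ contains $\B_{\Sigma(\B)}$.
\end{lemma}

\begin{proof}
Prop.~\ref{prop:exp} applies to the homogeneous space $\B^Y$, so it is enough to show that $\Sigma(\B^Y)\subset\Sigma(\B)$. Let $i\in\Sigma(\B^Y)$, and let $b$ be a commutator of two elements of $\B$. Then $t(b)=0$ for all $t\in T$. The element $\int_Y(b\za t)^*(b\za t)\,\mathrm{d}t$ of $\B^Y$ is thus annihilated by $\epsilon$, and therefore by $r_i$. The integrand is positive and continuous, so $r_i(b)=0$. Hence $r_i(\B)$ is commutative.

If $r_i(\B)\neq\C$, it contains a highest weight vector $a$ with $K_i^{-2}\az a=xa$, $x\neq1$. For $a':=F_i\az a$ we get $0=\tilde E_i\az(aa'-a'a)=(x-1)\,a\,(\tilde E_i\az a')$. This is a nonzero multiple of $a^2$, which is absurd.
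\end{proof}

To go further we need the tangent vectors of a quantum flag manifold. A \emph{point derivation} of $\B_\Sigma$ is a functional $X$ with $X(ab)=X(a)\epsilon(b)+\epsilon(a)X(b)$. For $j\notin\Sigma$, let $\TT_j^+$ and $\TT_j^-$ be the restrictions to $\B_\Sigma$ of $E_j\U'_\Sigma$ and $F_j\U'_\Sigma$. They are right $\U_\Sigma$-modules of point derivations, exchanged by $X\mapsto X^\sharp$, where $X^\sharp(b):=\overline{X(b^*)}$. For irreducible flag manifolds the following is contained in \cite{HK04}. In general, unlike for $q=1$, there may be fewer point derivations than dimensions.

\begin{lemma}\label{lem:tangent}
The point derivations of $\B_\Sigma$ form the finite dimensional space $\TT:=\sum_{j\notin\Sigma}(\TT_j^++\TT_j^-)$. Each $\TT^\pm_j$ is an irreducible $\U_\Sigma$-module.
\end{lemma}

\begin{proof}
Let $V=V_\lambda$ with $\lambda=\sum_{j\notin\Sigma}\omega_j$, and let $(v_k)$ be an orthonormal basis in which $v=v_0$ has the highest weight. Write $u^*v=\sum v_k\otimes z_k$. Then $\epsilon(z_k)=\delta_{k0}$ and $\sum z_k^*z_k=1$, and a product with as many factors $z$ as $z^*$ lies in $\B_\Sigma$. Consider the projection $p:=u^*vv^*u$, with entries $z_kz_l^*$. For $j\notin\Sigma$ and $h\in\U'_\Sigma$,
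\begin{equation}\label{eq:Fp}
(F_jh)(p)=C_j\,S(h)F_jv\,v^*\;,\qquad C_j\neq0\;.
\end{equation}
The entries of $p$ generate a homogeneous space $\B'\subset\B_\Sigma$, and $\Sigma(\B')=\Sigma$ by \eqref{eq:Fp}. So $\B'=\B_\Sigma$ by Prop.~\ref{prop:exp} (see also \cite{Sto03,HK04}). A point derivation $X$ is therefore determined by $X(p)$, and $p^2=p$ gives $X(p)=wv^*+vw'^*$ with $w,w'\perp v$.

The vector $u_{V\otimes V}^*(v\otimes v)=\sum v_k\otimes v_l\otimes z_lz_k$ belongs to $V_{2\lambda}\otimes\A$. We multiply it on the right by $z_0^*z_0^*$ and apply $X$. For $l\neq0$,
$$
X(z_lz_kz_0^*z_0^*)=\sum\nolimits_mX(z_lz_m^*)\,\epsilon(z_mz_kz_0^*z_0^*)=\delta_{k0}X(z_lz_0^*)\;.
$$
Hence $w$ belongs to the $\U_\Sigma$-module
$$
N:=\big\{w\perp v\,\big|\,v\otimes w+w''\otimes v\in V_{2\lambda}\text{ for some }w''\in V\big\}\;.
$$
Consider now a $\U_\Sigma$-highest weight vector $w\in N$, and choose $w''$ of the same weight. There is $j\notin\Sigma$ with $E_jw\neq0$. Take the braiding of $V\otimes V$ whose $R$-matrix lowers weights in the first leg and raises them in the second. It is a scalar on $V_{2\lambda}$, and it maps $w''\otimes v$ to a multiple of $v\otimes w''$. The image of $v\otimes w$ has, as its component with second leg of weight $\lambda-\alpha_j$, a nonzero multiple of $E_jw\otimes F_jv$. No other term has such a component unless $w$ has weight $\lambda-\alpha_j$. So $w$ is proportional to $F_jv$, and $N\subset\sum_j\U'_\Sigma F_jv$.

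The same applies to $w'$, by considering $X^\sharp$. By \eqref{eq:Fp}, $X\in\TT$. Irreducibility also follows from \eqref{eq:Fp}, since $F_jv$ is a highest weight vector for $\U_\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
Let $D$ be connected, and put $\Sigma=\Sigma(\B)$. The vectors in $\Mor(\C,V)$ are $\U'_\Sigma$-invariant. By Lemma~\ref{lem:sandwich} they form a space stable under $\End_{\U_\Sigma}(V)$, which is therefore spanned by weight vectors. Suppose that $\B\neq\B_\Sigma$. Then one of these spaces contains a unit vector $\xi$ of weight $\mu\neq0$. Put $a:=u_{\xi,\xi}\in\B$, and choose $i$ with $(\mu,\alpha_i)\neq0$; necessarily $i\notin\Sigma$.

Let $b\in\B_\Sigma\cap\ker\epsilon$. Then $b$ vanishes on $T$ and on $\U_\Sigma$, and $aba^*\in\B_\Sigma$. The coproducts of $E_j$ and $F_j$ give
\begin{equation}\label{eq:scale}
X(aba^*)=K_j^{-1}(a)\,X(b)\,K_j(a^*)=q^{-(\mu,\alpha_j)}X(b)\;,\qquad X\in\TT_j^\pm\;.
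\end{equation}
On the other hand, take a basis of $W$ in which $\ell_0$ is diagonal, with entries $t_k\in T$. By \eqref{eq:symbol} the entries $\eta_{kl}$ of the symbol restrict to point derivations of $\B_\Sigma$, and
$$
\eta_{kl}(aba^*)=t_k^\mu\,t_l^{-\mu}\,\eta_{kl}(b)\;.
$$
The factor here has modulus one, whereas the factor in \eqref{eq:scale} for $j=i$ has not. By Lemma~\ref{lem:tangent}, the restriction of $\eta_{kl}$ lies in the sum of the $\TT_j^\pm$ with $j\neq i$. It therefore vanishes on $\B_{\Pi\smallsetminus\{i\}}\neq\C$. By \eqref{eq:symbol} so does $\delta$, against connectedness.

Conversely, let $\B=\B_\Sigma$, and let $W$ be the dual of $\sum_j\TT_j^+$, with a unitary structure. The formula $\partial b(X):=b\za X$ defines an equivariant derivation $\partial:\B\to\Gamma(W)$. Then $D:=\partial+\partial^\dag$ is of order one on $\B\oplus\Gamma(W)$. If $[D,b]=0$, then $\partial b=\partial b^*=0$. So $b\za E_j=b\za F_j=0$ for all $j$, and $b$ is constant.
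\end{proof}

\section{The spectral triples}\label{sec:6}

On an irreducible quantum flag manifold, the first order calculus of Heckenberger and Kolb \cite{HK04} is the one with tangent space $\TT$. That is, $\sum a_k\,\mathrm{d}b_k=0$ if and only if $\sum a_k(b_k\za X)=0$ for all $X\in\TT$.

\begin{thm}\label{thm:main}
Let $\B\neq\C$ be a homogeneous space of $G_q$, and $(\B,\HH,D)$ a finite equivariant spectral triple of order one. Then:
\begin{itemize}
\item[\textup{(i)}] $\B$ is an irreducible quantum flag manifold, and the rank of $\E$ is a multiple of $2^d$, where $d=\dim_\C G/L$;
\item[\textup{(ii)}] the forms $\sum a_k[D,b_k]$ make up the calculus of Heckenberger and Kolb;
\item[\textup{(iii)}] there is $y\in\B$ such that some iterated commutator $[|D|,[|D|,\dots,[|D|,y]\dots]]$ is unbounded. In particular the triple is not regular.
\end{itemize}
\end{thm}

By Lemma~\ref{lem:conn} and Theorem~\ref{thm:flag}, $\B=\B_\Sigma$. We identify $\E$ with $\Gamma(W)$ as in \eqref{eq:Gamma}. Then $[D,b]$ is multiplication by $\eta(b_{(1)})\otimes b_{(2)}$, and the entries of $\eta$ are point derivations. By Lemma~\ref{lem:tangent},
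\begin{equation}\label{eq:Db}
[D,b]=\sum\nolimits_kc_k\otimes(b\za X_k)\;,\qquad c_k\in\End(W)\;,
\end{equation}
where $(X_k)$ is a basis of $\TT$ made of weight vectors of the spaces $\TT_j^\pm$. The matrix $\delta(b)$ in \eqref{eq:symbol} has entries in $\B_\Sigma$, which amounts to
\begin{equation}\label{eq:cov}
\eta(h\az b)=h_{(1)}\,\eta(b)\,S(h_{(2)})\;,\qquad h\in\U_\Sigma\;\text{ or }\;h\in T\;.
\end{equation}
We prove the three parts in turn.

\begin{proof}[Proof of \textup{(i)}]
\textit{Step 1: a grading.}
Choose $t_0\in T$ with $t_0^{\alpha_j}=1$ for $j\in\Sigma$ and $t_0^{\alpha_j}=-1$ for $j\notin\Sigma$. It commutes with $\U_\Sigma$, and $X(t_0\az b)=-X(b)$ for $X\in\TT$. By \eqref{eq:cov}, $t_0$ anticommutes with $\eta(b)$. The element $t_0^2$ is central in $G$, so $t_0^2\otimes1$ acts on $\Gamma(W)$ as $t_0^2\az$, and commutes with $D$. Passing to one eigenspace at a time, we may assume that $t_0$ acts on $W$ as $\zeta\gamma$, with $\zeta$ a phase and $\gamma^2=1$. Let $W=W_+\oplus W_-$ be the grading defined by $\gamma$.

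The operator $D_0:=\frac12(D+\gamma D\gamma)$ commutes with $\U$ and with the left action of $\B$. By (a), such operators form a finite dimensional algebra. So $D_0$ has finitely many eigenvalues, and being symmetric it is bounded. Therefore $D_1:=D-D_0$ has compact resolvent and the same commutators as $D$, and it anticommutes with $\gamma$.

\medskip
\textit{Step 2: the index.}
Let $N\subset V$ be a $\U_\Sigma$-submodule, with projection $p_0$, and put $p:=u^*p_0u$. The operator $1\otimes D_1$ on $V\otimes\E$ has bounded commutator with $p$. So its compression to $p(V\otimes\E)\simeq\Gamma(N\otimes W)$ has compact resolvent, and in particular finite dimensional kernel. It commutes with $\U$ and is odd. Hence
$$
\dim\Hom_{\U_\Sigma}(V_\lambda,N\otimes W_+)=\dim\Hom_{\U_\Sigma}(V_\lambda,N\otimes W_-)
$$
for all but finitely many $\lambda$. These multiplicities are the classical ones. Lemma~\ref{lem:A1}, applied to $\chi:=\mathrm{ch}\,W_+-\mathrm{ch}\,W_-$ and evaluated at $t_0$, gives
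\begin{equation}\label{eq:rank}
\zeta\dim W=\chi(t_0)=\chi'(t_0)\prod\nolimits_\alpha(1-t_0^\alpha)\;,
\end{equation}
where $\chi'$ is a virtual character of $T$, and $\alpha$ runs over the positive roots of $G$ that are not roots of $L$.

The left hand side is not zero. So, for each such $\alpha$, the sum $n(\alpha)$ of its coefficients on the simple roots outside $\Sigma$ is odd. The highest root is reached from a simple root by adding one simple root at a time, through roots, and $n$ increases by at most $1$ at each step. Since the value $2$ is excluded, $n=1$ on the highest root. This says that $\B_\Sigma$ is irreducible. The product in \eqref{eq:rank} is then $2^d$, and $2^{-d}\dim W$ is an algebraic integer, hence an integer.
\end{proof}

From now on $\Pi\smallsetminus\Sigma=\{i\}$, and we write $\TT^\pm$ for $\TT_i^\pm$.

\begin{proof}[Proof of \textup{(ii)}]
The entries of $\eta$ span a nonzero subspace of $\TT=\TT^+\oplus\TT^-$. It is a $\U_\Sigma$-submodule by \eqref{eq:cov}. It is stable under $X\mapsto X^\sharp$, because $\eta(b^*)=-\eta(b)^*$. The two summands are irreducible, and are distinguished by the centre of $L$. So the subspace is all of $\TT$, which means that the $c_k$ in \eqref{eq:Db} are linearly independent. This is the assertion.
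\end{proof}

For the last part we compute the growth of $D$ along a ray of highest weights. Let $\omega=\omega_i$, and let $\omega^*$ be the highest weight of $\bar V_\omega$. Let $f$ be as in Lemma~\ref{lem:below}, and let $g:=u_{v_-,v_+}$, where $v_-$ and $v_+$ are unit lowest and highest weight vectors of $V_{\omega^*}$. Then
$$
y:=fg\in\B
$$
is a highest weight vector of weight $\Lambda:=\omega+\omega^*$. Choose $\mu$ such that $V_\mu$ occurs in $\E$. Let $\E_n\subset\E$ be the space of highest weight vectors of weight $\mu+n\Lambda$. It is stable under $D$, and multiplication by $y$ is an injective map $y_n:\E_n\to\E_{n+1}$. By Lemma~\ref{lem:A2}, $\dim\E_n\leq\dim W$. After replacing $\mu$ by some $\mu+n_0\Lambda$, we may thus assume that all the $y_n$ are bijective. Let $s_n$ be the norm of $D$ on $\E_n$.

\begin{lemma}\label{lem:growth}
There are constants $C_0>0$ and $C>1$ such that $s_n\geq C_0\,q_i^{-n}$ for large $n$, and $\|y_n^{-1}\|\leq C^{n+1}$ for all $n$.
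\end{lemma}

\begin{proof}
Split $[D,y]=\delta_++\delta_-$ according to whether $X_k\in\TT^+$ or $X_k\in\TT^-$ in \eqref{eq:Db}. These are the components of $[D,y]$ under conjugation by the centre of $L$ acting on $W$, so they preserve $\Gamma(W)$. Their entries are highest weight vectors of weight $\Lambda$, so they map $\E_n$ to $\E_{n+1}$. Now $y\za X_k$ is a matrix coefficient $u_{v',w'}$ as in \eqref{eq:qcomm}, with $\lambda'=\Lambda$ and $(\omega,\mu')=\mp(\omega,\alpha_i)$ for $X_k\in\TT^\pm$. We apply \eqref{eq:qcomm} to $f$ and to $g$, and use $(\omega,\Lambda)=(\omega^*,\Lambda)$. The result is $y\,(y\za X_k)=q^{2(\omega,\mu')}(y\za X_k)\,y$, that is,
$$
\delta_\pm\,y=q_i^{\pm2}\,y\,\delta_\pm\;.
$$
For $\xi\in\E_0$ the Leibniz rule then gives
$$
Dy^n\xi=y^n\Big(D+\sum\nolimits_\pm\frac{1-q_i^{\pm2n}}{1-q_i^{\pm2}}\;y_0^{-1}\delta_\pm\Big)\xi\;.
$$
Hence the trace of $D^2$ on $\E_n$ is a Laurent polynomial in $q_i^{2n}$, with coefficients independent of $n$. It tends to infinity because the resolvent is compact. So it grows at least like $q_i^{-2n}$, which is the first estimate.

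By \eqref{eq:qcomm} again, $y^n=x^{n(n-1)/2}f^ng^n$ for some $x>0$. As $g$ is normal, Jensen's inequality gives $\|g^n\xi\|\geq\|g\xi\|^n$ for unit vectors $\xi\in W\otimes\A$. Multiplication by $g$ is injective, hence bounded below on the finite dimensional space $\E_0$. Multiplication by $f$ is bounded below everywhere, by Lemma~\ref{lem:below}. So there is $C_1>0$ such that
$$
C_1^n\|\xi\|\leq\|f^ng^n\xi\|\leq\|\xi\|\;,\qquad\xi\in\E_0\;.
$$
Thus $\|y^{n+1}\xi\|\geq x^nC_1^{n+1}\|y^n\xi\|$, which is the second estimate.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Suppose that the $m$-th iterated commutator of $y$ with $|D|$ is bounded, with norm $B_m$. It maps $\E_n$ to $\E_{n+1}$. Let $\xi\in\E_{n+1}$ be a unit vector with $|D|\xi=s_{n+1}\xi$. The adjoint of this map sends $\xi$ to $(s_{n+1}-|D|)^my_n^*\xi$. If $s_{n+1}\geq s_n$, Lemma~\ref{lem:growth} gives
$$
(s_{n+1}-s_n)^m\,C^{-n-1}\leq B_m\;.
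$$
Summing over $n$, we get $s_n=O(C^{n/m})$. For $m$ so large that $C^{1/m}<q_i^{-1}$, this contradicts the first estimate of Lemma~\ref{lem:growth}. The proof of Theorem~\ref{thm:main} is complete.
\end{proof}

By Lemma~\ref{lem:real}, no homogeneous space of $G_q$ other than the point has an equivariant real spectral triple which is finite, regular and of order one. If regularity is dropped, Theorem~\ref{thm:main} and the constructions of \cite{DS03,DDL08,DOW22} give the complete list in rank at most two. The nontrivial spaces with a finite equivariant spectral triple of order one are the standard Podle\'s sphere for $SU(2)$, the two projective planes for $SU(3)$, and the three-dimensional quadric for $\mathrm{Spin}(5)$. There are none for $G_2$, nor for $F_4$ and $E_8$, since in these types no simple root has coefficient $1$ in the highest root.

\appendix
\section{Multiplicities on classical flag manifolds}\label{sec:A}

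Here $q=1$. Let $L\supset T$ be a Levi subgroup of $G$, let $P$ be the weight lattice, and let $\chi_\lambda$ be the character of $V_\lambda$. Put $\mathsf{e}:=\prod_\alpha(1-e^\alpha)\in\Z[P]$, the product being over the positive roots that are not roots of $L$.

\begin{lemma}\label{lem:A1}
Let $\chi$ be a virtual character of $L$. Suppose that, for each character $\psi$ of $L$, one has $\int_L\psi\,\chi\,\overline{\chi_\lambda}=0$ for all but finitely many $\lambda$. Then $\chi=\chi'\,\mathsf{e}$ for some $\chi'\in\Z[P]$.
\end{lemma}

\begin{proof}
By linearity we may take $\psi=\bar\chi$. Then $\Phi:=\sum_\lambda\bigl(\int_L|\chi|^2\,\overline{\chi_\lambda}\bigr)\chi_\lambda$ is a finite sum, and $\int_L|\chi|^2F=\int_G\Phi F$ for every continuous class function $F$ on $G$. Let $\mathcal{W}_G,\mathcal{W}_L$ be the Weyl groups and $\mathsf{d}_G,\mathsf{d}_L$ the Weyl denominators. Weyl's integration formula, applied to both sides, gives the identity
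$$
\frac{1}{|\mathcal{W}_L|}\sum_{w\in\mathcal{W}_G}w\bigl(|\chi|^2\,|\mathsf{d}_L|^2\bigr)=\Phi\,|\mathsf{d}_G|^2
$$
of functions on $T$. All terms on the left are nonnegative, and $|\mathsf{d}_G|=|\mathsf{d}_L|\,|\mathsf{e}|$. Hence $|\chi|\leq C|\mathsf{e}|$. So $\chi$ vanishes on the subgroup $\{t\,|\,t^\alpha=1\}$ for each root $\alpha$ occurring in $\mathsf{e}$. The character group of this subgroup is $P/\Z\alpha$, so $1-e^\alpha$ divides $\chi$. These factors are pairwise coprime in the factorial ring $\Z[P]$, and the result follows.
\end{proof}

The second fact is standard.

\begin{lemma}\label{lem:A2}
If $G/L$ is a symmetric space, then $\dim\Hom_L(V_\lambda,W)\leq\dim W$ for every $\lambda$ and every finite dimensional $L$-module $W$.
\end{lemma}

\begin{proof}
By the Iwasawa decomposition, the complex Lie algebra $\mathfrak{g}$ is the sum of $\mathfrak{l}$ and of a suitable Borel subalgebra. A highest weight vector for that Borel subalgebra generates $V_\lambda$ as an $\mathfrak{l}$-module. In a cyclic module, an irreducible $W$ has multiplicity at most $\dim W$.
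\end{proof}

\end{document}
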